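\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\gr}{\operatorname{gr}}
\allowdisplaybreaks

\begin{document}
\title{Demand-Private Coded Caching With Multiple Demands:\\ A Gap of Two and the Asymptotic Tradeoff of Linear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coded caching with $N$ files and $K$ users, where every user has a cache of size $M$, asks for $L$ files, and must learn nothing about the other requests. The optimal rate was previously known within a factor of $6$. With a new scheme and a new converse bound, we reduce this factor to $2$ for all $N$, $K$, $L$, and $M$. The converse does not use privacy, so it also improves the factor $2.00884$ known for classical coded caching. When $M/L$, $KM/N$, and $N/M$ grow, the factor drops to $2/(1+\ee^{-2})<1.77$. Finally, we close the gap asymptotically for linear schemes with arbitrary coded placement. If $M/L\to\infty$, $M/N$ stays away from $1$, and $t=KM/N$ is an integer or tends to infinity, the best linear rate is $(1+o(1))L(K-t)/(t+1)$, with or without privacy.
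\end{abstract}

\section{Introduction}
In the coded caching problem of Maddah-Ali and Niesen (MAN)~\cite{MAN}, each of $K$ users stores the equivalent of $M$ out of $N$ files, and one broadcast must then satisfy one request per user. For integer $t=KM/N$, the MAN scheme has rate $(K-t)/(t+1)$. After the removal of redundant transmissions, it is optimal under uncoded placement~\cite{YMA18,WTP}. How much coded placement can gain is a long-standing question. Yu \emph{et al.}~\cite{YMA19} bounded the gain by a factor of $2.00884$ in general and by $2$ when $N\ge K(K+1)/2$; see also~\cite{WBW}. For $N\to\infty$, they proved that there is no gain if $K\le5$, and none on part of the memory range for larger $K$. Converse bounds specific to linear schemes have been obtained for small systems such as $N=K=3$~\cite{CaoXu,FT}.

When each user requests $L$ files, Sengupta and Tandon~\cite{ST} determined the optimal rate within a factor of $11$. The requirement that users learn nothing about each other's requests has been met by adding virtual users~\cite{EE,WC,GRK} or by caching privacy keys~\cite{YT}. A different model, in which the unrequested files must also remain secret, is treated in~\cite{FLK}.

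Demand privacy with multiple demands was studied by Wan and Caire~\cite{WC}, who obtained a factor of $22$ on part of the parameter range. The work closest to ours is that of Lu, Liu, Kang, and Li~\cite{LLKL}. They proved a factor of $6$ for all parameters and found the exact tradeoff for two users. To our knowledge, $6$ is the best factor known for arbitrary $L$, even without privacy. Their converse extends \cite[Theorem~2]{YMA19}. In large systems it gives about $LN/(2M)$, whereas the known schemes need about $LN/M$. We investigate which of these two values is correct.

\subsection{Contributions}
\begin{enumerate}
\item We give a demand-private scheme in which the $L$ requests of a virtual user share one cache. A dimension count in an exterior algebra removes redundant transmissions for arbitrarily overlapping requests.
\item We prove a converse that combines a chain of users, as in~\cite{YMA19}, with a chain of broadcast messages.
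\item We deduce order optimality within a factor of $2$ for all parameters, and within $2/(1+\ee^{-2})$ in large systems.
\item We prove that no linear scheme beats $L$ times the MAN rate asymptotically when $M/L$ is large, uniformly in $K$, and that private linear schemes attain this rate.
\end{enumerate}
The first three items hold for arbitrary schemes. We have not been able to remove linearity from the fourth.

\subsection{Paper Organization}
Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:ach} constructs the schemes, Section~\ref{sec:lin} treats linear schemes, and Section~\ref{sec:conc} concludes. The general converse and the gap are proved in the appendices.

\subsection{Notations}
We write $[a:b]=\{a,\dots,b\}$, $[b]=[1:b]$, and $W_{\mathcal A}=(W_i)_{i\in\mathcal A}$. Throughout,
\[
\bar N=\min\{N,KL\},\quad n=\frac NL,\quad \bar n=\frac{\bar N}{L},\quad x=\frac ML,\quad r=\frac RL,\quad \mu=\frac MN,\quad t=K\mu .
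\]
The numbers $n$, $x$, and $t$ need not be integers.

\section{System Model}\label{sec:model}
We use the model of~\cite{LLKL}. The library $\mathbf W=(W_1,\dots,W_N)$ consists of independent uniform files in $\mathbb F_q^F$, where $F$ may be taken arbitrarily large. The server holds finite random variables $P$ and $S=(S_1,\dots,S_K)$.

\subsubsection*{Placement Phase}
User $k$ stores $Z_k=(\phi_k(S_k,P,\mathbf W),S_k)$, where $\phi_k$ outputs at most $MF$ symbols.

\subsubsection*{Delivery Phase}
User $k$ requests an ordered tuple $\mathbf d_k$ of $L\le N$ distinct files, and every such tuple has positive probability. Let $\mathbf D=(\mathbf d_1,\dots,\mathbf d_K)$. The variables $\mathbf W,P,S_1,\dots,S_K,\mathbf d_1,\dots,\mathbf d_K$ are independent. The server broadcasts $X_{\mathbf D}$, which consists of at most $RF$ symbols $\psi(\mathbf D,P,S,\mathbf W)$ and a header determined by $(\mathbf D,P,S)$. The header and the keys $S_k$ have negligible size. For every $k$ we require
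\begin{align}
\text{[Correctness]}\quad&H(W_{\mathbf d_k}\mid X_{\mathbf D},Z_k,\mathbf d_k)=0,\\
\text{[Privacy]}\quad&I\big((\mathbf d_{k'})_{k'\ne k};X_{\mathbf D},Z_k,\mathbf d_k\big)=0.\label{privacy}
\end{align}

Let $R^{*\mathrm p}(M)$ be the infimum of the achievable rates, and let $R^*(M)$ be the infimum when \eqref{privacy} is dropped. A scheme is \emph{linear} if $\phi_k$ and $\psi$ are $\mathbb F_q$-linear in $\mathbf W$ for every value of $(\mathbf D,P,S)$. This permits coding across files, secret random coefficients, and broadcasts that involve unrequested files. The corresponding infima over linear schemes are $R^{*\mathrm p}_{\rm lin}(M)$ and $R^*_{\rm lin}(M)$.

\begin{remark}\label{rem:det}
Fixing a value of $(P,S)$ turns any scheme into a deterministic, correct scheme with the same $(M,R)$, and preserves linearity. Our converse proofs do not use privacy, so they consider only deterministic schemes.
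\end{remark}

\section{Main Results}\label{sec:main}
We start with achievability.

\begin{theorem}\label{th:ach}
Let $R^{\mathrm p}(M)$ be the lower convex envelope of $(0,\bar N)$ and the pairs
\begin{align}
(M,R)&=\left(\frac{NLz}{1+Lz},\ \frac{1-(1+z)^{-\bar N}}{z}\right), &&z>0,\label{pairA}\\
(M,R)&=\left(\frac{iN+(K-i)L}{K},\ L\,\frac{K-i}{i+1}\right), &&i\in[0:K].\label{pairB}
\end{align}
Then $R^{*\mathrm p}(M)\le R^{*\mathrm p}_{\rm lin}(M)\le R^{\mathrm p}(M)$ for all $M\in[0,N]$.
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
For \eqref{pairA}, the broadcast lies in an ideal generated by $\bar N$ elements of square zero, and only its coordinates in this ideal are sent. Privacy comes from virtual users together with the random file labels of~\cite{LLKL}. The pairs \eqref{pairB} come from the privacy key scheme of~\cite{YT} with $L$ keys per user. See Section~\ref{sec:ach}.
\end{IEEEproof}

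The next theorem is our converse for arbitrary schemes.

\begin{theorem}\label{th:con}
Let $0<M<N$, and let $s_0\ge0$ and $j\ge1$ be integers with $s_0+1\le n$ and $s_0+\lceil n/j\rceil\le K$. For $s\in[0:s_0]$ and $m\ge0$, put
\begin{equation}\label{ell}
\ell_s(m)=\min_{\substack{0\le T\le s\\ p=x/(n-T)}}\Big\{(n-s)\big(1-(s+1)p\big)-m\Big[r-s+\frac p2\big(s(s+1)-T(T+1)\big)\Big]\Big\},
\end{equation}
where $T$ is real. Every pair $(M,R)$ that is achievable, with or without privacy, satisfies
\begin{equation}\label{integral}
\int_0^\infty\max\big\{0,\ n+j-(r+1)m,\ \ell_0(m),\dots,\ell_{s_0}(m)\big\}\,dm\le(n+j)\Big(x+\frac j2\Big).
\end{equation}
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
If the bound of~\cite{YMA19,LLKL} is nearly tight, then $s$ caches and the files requested by their owners almost determine a broadcast. Many broadcasts then still leave much of the library unknown. A further user who decodes new files from each of them needs a large cache. See Appendix~\ref{app:con}.
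\end{IEEEproof}

Comparing the two theorems gives the gap.

\begin{theorem}\label{th:gap}
For all $N$, $K$, $L$ and all $M\in[0,N]$,
\[
R^*(M)\le R^{*\mathrm p}(M)\le R^{\mathrm p}(M)\le2R^*(M).
\]
Moreover, along any sequence of parameters with $x\to\infty$, $t\to\infty$, and $\mu\to0$,
\[
\limsup\frac{R^{\mathrm p}(M)}{R^*(M)}\le\frac2{1+\ee^{-2}}<1.762 .
\]
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
The chain of users alone gives the factor $2$ outside an explicit region in which $x>4.35$. Theorem~\ref{th:con} covers that region and yields the limit. See Appendix~\ref{app:gap}.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{th:gap} replaces the factor $6$ of \cite[Theorem~3]{LLKL} by $2$, and shows that privacy never more than doubles the rate. For $L=1$ without privacy, it replaces the worst-case factor $2.00884$ of \cite[Theorem~1]{YMA19} by $2$, with no condition on $N$. That paper allows a vanishing error probability, which adds only vanishing Fano terms to our appendices.
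\end{remark}

For linear schemes the gap disappears asymptotically.

\begin{theorem}\label{th:lin}
For all $N$, $K$, $L$ and all $M\in(0,N]$,
\begin{equation}\label{linlow}
\frac{R^*_{\rm lin}(M)}L+1\ge\big(1-10x^{-1/4}\big)\frac{K+1}{t+1}.
\end{equation}
In the other direction,
\begin{equation}\label{linup}
\frac{R^{\mathrm p}(M)}L+1\le(1+\kappa)\frac{K+1}{t+1}
\end{equation}
holds with $\kappa=1/t$, and also with $\kappa=2x^{-1/2}$ if $t$ is an integer. Consequently, if $x\to\infty$, $\mu$ is bounded away from $1$, and $t$ is an integer or tends to infinity, then both $R^*_{\rm lin}(M)$ and $R^{*\mathrm p}_{\rm lin}(M)$ equal
\[
(1+o(1))\,L\,\frac{K-t}{t+1}.
\]
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
We split the space of linear forms on the library into layers. In a layer of slope $\theta$, no subspace is cached more than $\theta$ times on average. We show that a transmitted dimension in that layer serves at most about $\theta+1$ users, and conclude by convexity. See Section~\ref{sec:lin}.
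\end{IEEEproof}

\begin{remark}
For fixed $K$ and $N\to\infty$, every corner point of the MAN scheme is thus optimal among linear schemes. For example, take $K=8$, $L=1$, and $M=N/4$. The better of the two bounds of~\cite{YMA19} tends to $11/6$, while the optimal linear rate tends to $2$.
\end{remark}

\section{Proof of Theorem~\ref{th:ach}}\label{sec:ach}
\subsection{A Non-Private Scheme for Overlapping Requests}
The subfile sizes below are those of decentralized caching~\cite{MANdec}, and for $L=1$ the rate is the decentralized rate of~\cite{YMA18}. The dimension count is an exterior analogue of Fr\"oberg's inequality~\cite{Fro}.

\begin{lemma}\label{le:np}
Let $z>0$ be rational. Suppose that each of any number $K'$ of users requests $L$ files, that at most $\bar N$ distinct files are requested in total, and that the requests are public. Then a linear scheme achieves \eqref{pairA}.
\end{lemma}
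\begin{IEEEproof}
Call $(u,l)\in[K']\times[L]$ a \emph{slot} of user $u$, and let $d(u,l)$ be the file requested in that slot. Let $\mathcal A$ be the exterior algebra over $\mathbb F_q$ on generators $e_{u,l}$, modulo the relations $e_{u,l}e_{u,l'}=0$. It has a basis of monomials $e_{\mathcal T}$, where $\mathcal T$ contains at most one slot of each user. For a graded space $\mathcal B$, write $h(\mathcal B)=\sum_iz^i\dim\mathcal B_i$. Thus $h(\mathcal A)=(1+Lz)^{K'}$.

Split each file $W_a$ into subfiles $W_{a,\mathcal T}$ of $F_{|\mathcal T|}$ symbols, where $F_i=Fz^i/h(\mathcal A)$. User $u$ stores the subfiles for which $\mathcal T$ contains a slot of $u$. These form a fraction $Lz/(1+Lz)$ of each file.

For each requested file $a$, let $Q_a=\sum_{d(u,l)=a}e_{u,l}$, and let $\mathcal I$ be the ideal generated by these elements. For every $i$, the server forms
\[
X^{(i)}=\sum_a\sum_{|\mathcal T|=i}Q_ae_{\mathcal T}\otimes W_{a,\mathcal T}\ \in\ \mathcal I_{i+1}\otimes\mathbb F_q^{F_i}
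\]
and sends its coordinates in a basis of $\mathcal I_{i+1}$ determined by the requests.

Suppose that $\mathcal T$ contains no slot of $u$. The coefficient of $e_{\mathcal T\cup\{(u,l)\}}$ in $X^{(|\mathcal T|)}$ is $\pm W_{d(u,l),\mathcal T}$ plus a signed sum of subfiles whose index contains $(u,l)$. User $u$ has stored the latter, so it decodes its files.

The rate is $h(\mathcal I)/(zh(\mathcal A))$. Let $\mathcal B$ be a graded quotient algebra of $\mathcal A$, and let $Q$ have degree one. Since $Q^2=0$, multiplication by $Q$ maps $\mathcal B/Q\mathcal B$ onto $Q\mathcal B$ and raises degrees by one. Hence $h(\mathcal B)\le(1+z)h(\mathcal B/Q\mathcal B)$. Applying this once for each $Q_a$ gives $h(\mathcal A/\mathcal I)\ge(1+z)^{-\bar N}h(\mathcal A)$, which is the required bound on the rate.
\end{IEEEproof}

\subsection{From the Non-Private Scheme to a Private One}
\subsubsection*{Placement Phase}
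Let $B=\bar N!/(\bar N-L)!$. The server draws a secret uniform permutation $\pi$ of $[N]$ and sets $\widetilde W_{\pi(a)}=W_a$. It applies Lemma~\ref{le:np} to $\widetilde{\mathbf W}$ with virtual users $(k,b)\in[K]\times[B]$. User $k$ receives a uniform key $S_k\in[B]$ and the cache of the virtual user $(k,S_k)$.

\subsubsection*{Delivery Phase}
The server picks, as a function of $\mathbf D$, a set $\mathcal N$ of $\bar N$ files containing all requested files. It then builds a $K\times B$ table. Row $k$ lists the $B$ ordered $L$-tuples of distinct elements of $\pi(\mathcal N)$ in uniformly random order, subject to $\pi(\mathbf d_k)$ being in position $S_k$. The rows use independent randomness, which is part of $P$. The table is the header and serves as the list of virtual requests in Lemma~\ref{le:np}.

\subsubsection*{Proof of Correctness}
User $k$ decodes as the virtual user $(k,S_k)$ and obtains $\widetilde W_{\pi(\mathbf d_k)}=W_{\mathbf d_k}$.

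\subsubsection*{Proof of Privacy}
Condition on $(\mathbf D,S_k)$. The set $\pi(\mathcal N)$ is uniform. Given this set, $\pi(\mathbf d_k)$ is a uniform tuple in it, so row $k$ is a uniform ordering. Given $\pi$ and row $k$, the other rows are independent uniform orderings, because the other keys are independent and uniform. The law of the table therefore does not depend on $(\mathbf D,S_k)$. Moreover, $\widetilde{\mathbf W}$ is uniform and independent of $\mathbf D$, $S_k$, and the table jointly. Since $(Z_k,X_{\mathbf D})$ is a function of $\widetilde{\mathbf W}$, $S_k$, and the table, \eqref{privacy} follows.

The same construction with empty caches, in which $\widetilde W_{\pi(\mathcal N)}$ is sent directly, achieves $(0,\bar N)$.

\subsection{Completion of the Proof of Theorem~\ref{th:ach}}
For \eqref{pairB} we follow~\cite{YT}. Split each file into equal subfiles $W_{a,\mathcal T}$ with $\mathcal T\subseteq[K]$ and $|\mathcal T|=i$. For $\mathbf v\in\mathbb F_q^N$, put $W_{\mathbf v,\mathcal T}=\sum_av_aW_{a,\mathcal T}$. The key $S_k$ consists of independent uniform vectors $\mathbf p_{k,1},\dots,\mathbf p_{k,L}\in\mathbb F_q^N$. User $k$ stores all $W_{a,\mathcal T}$ with $k\in\mathcal T$ and all $W_{\mathbf p_{k,l},\mathcal T}$ with $k\notin\mathcal T$.

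Let $\mathbf v_{k,l}$ be $\mathbf p_{k,l}$ plus the unit vector of the $l$-th request of user $k$. The server announces these vectors and sends $\sum_{k\in\mathcal S}W_{\mathbf v_{k,l},\mathcal S\setminus\{k\}}$ for all $l\in[L]$ and $|\mathcal S|=i+1$. A user $k\in\mathcal S$ cancels the other terms and subtracts $W_{\mathbf p_{k,l},\mathcal S\setminus\{k\}}$ to obtain its missing subfile. The vectors announced for the other users are uniform and independent of $(\mathbf W,S_k,\mathbf D)$, which proves privacy. Counting subfiles gives \eqref{pairB}.

In each scheme, the law of the view of user $k$ given $\mathbf D$ depends only on $\mathbf d_k$. Independent runs on disjoint parts of the files keep this property, so memory sharing is private. Irrational parameters follow by continuity. This proves Theorem~\ref{th:ach}.

\section{Proof of Theorem~\ref{th:lin}}\label{sec:lin}
\subsection{Preliminaries}
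Consider a deterministic linear scheme. Form $n_0=\lfloor n\rfloor$ disjoint groups of $L$ files and set the remaining files to zero. Let $\mathcal V=V_1\oplus\dots\oplus V_{n_0}$ be the space of linear forms on the library, where $V_i$ consists of the forms on group $i$. In this section, $|A|=\dim A/(LF)$ for a vector space $A$, so $|V_i|=1$.

Let user $k$ request group $d_k$, where $d=(d_1,\dots,d_K)$ is uniform on $[n_0]^K$. The caches and broadcasts span subspaces $Z_k,X_d\subseteq\mathcal V$ with
\[
|Z_k|\le x,\qquad|X_d|\le r,\qquad V_{d_k}\subseteq Z_k+X_d.
\]
Put $T_{k,i}=Z_k+V_i$, and let $\E_i$ denote the average over $i\in[n_0]$.

Given a chain $0=C_0\subseteq C_1\subseteq\cdots$ ending at the whole space, the graded pieces of a subspace $U$ are $\gr_jU=((U\cap C_j)+C_{j-1})/C_{j-1}$. We use three elementary facts:
\begin{gather}
|U|=\sum_j|\gr_jU|,\qquad\gr_j(U\cap U')\subseteq\gr_jU\cap\gr_jU',\label{gr1}\\
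|(C/C_{j-1})\cap\gr_jU|=|C\cap U|-|C_{j-1}\cap U|\quad\text{if }C_{j-1}\subseteq C\subseteq C_j.\label{gr2}
\end{gather}

\subsection{The Layers}
We use a variant of the Harder--Narasimhan filtration~\cite{HN}; see~\cite{Ran} for its use with linear codes. Fix $\gamma,\epsilon>0$, and for a subspace $G\subseteq\mathcal V$ define
\[
\Phi(G)=\sum_{k\in[K]}\Big(|G\cap Z_k|+\gamma\,\E_i\big[|G\cap T_{k,i}|-|G\cap Z_k|\big]\Big).
\]
The term with $\gamma$ will ensure that a small subspace is of little use for a random request. Let $G_0=0$. Until $G_l=\mathcal V$, choose $G_l\supsetneq G_{l-1}$ to maximize the slope
\[
\theta_l=\frac{\Phi(G_l)-\Phi(G_{l-1})}{w_l},\qquad w_l=|G_l|-|G_{l-1}|.
\]
The slope from $G_{l-1}$ to $G_{l+1}$ is a weighted mean of $\theta_l$ and $\theta_{l+1}$, and it is at most $\theta_l$. Hence $\theta_1\ge\theta_2\ge\cdots$. Also,
\begin{equation}\label{mean}
\sum_l\frac{w_l}{n_0}=1,\qquad\sum_l\frac{w_l}{n_0}\theta_l=\frac{\Phi(\mathcal V)}{n_0}\le\tau:=\frac{K(x+\gamma)}{n_0}.
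\end{equation}

Write $U^l$ for the $l$-th graded piece of $U$ in this chain. For a subspace $A\subseteq\mathcal V^l$, let $\Delta_{k,i}(A)=|A\cap T^l_{k,i}|-|A\cap Z_k^l|$. This is the size of the image of $A\cap T_{k,i}^l$ modulo $Z_k^l$, so it is nonnegative and nondecreasing in $A$. By \eqref{gr2} and the maximality of $\theta_l$,
\begin{equation}\label{stable}
\sum_k|A\cap Z_k^l|+\gamma\sum_k\E_i\Delta_{k,i}(A)\le\theta_l|A|\qquad\text{for all }A\subseteq\mathcal V^l.
\end{equation}
In particular, $\theta_l\ge0$. Finally, put
\[
r_l=\E|X_d^l|,\qquad c_l=\E\sum_k\big(|T^l_{k,d_k}|-|Z_k^l|\big),
\]
so that $\sum_lr_l\le r$ and $\sum_lc_l\le K$.

\subsection{The Multicast Gain in One Layer}
\begin{lemma}\label{le:layer}
For every $l$,
\[
\E\sum_k|X_d^l\cap T^l_{k,d_k}|\le(\theta_l+1+\epsilon)r_l+\frac{\theta_l(\theta_l+\epsilon)}{\gamma\epsilon}\,c_l.
\]
\end{lemma}
\begin{IEEEproof}
We work in $\mathcal V^l$ and abbreviate $\theta_l$, $X_d^l$, $Z_k^l$, $T^l_{k,d_k}$ to $\theta$, $X$, $Z_k$, $T_k$. Choose $U_k$, depending only on $d_k$, with $T_k=Z_k\oplus U_k$. Let
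\[
\Psi(C)=\sum_k|C\cap Z_k|-(\theta+\epsilon)|C|.
\]
By \eqref{stable}, $\Psi(C)\le-\epsilon|C|$. Set $C_0=0$ and $C_{K+1}=\mathcal V^l$. For $k\in[K]$, let $C_k$ maximize $\Psi$ among the subspaces containing $C_{k-1}+U_k$, with ties broken by a fixed rule. Then $C_k$ depends only on $d_1,\dots,d_k$. Since $\Psi(C_k)\ge\Psi(C_{k-1})-(\theta+\epsilon)|U_k|$, we have
\begin{equation}\label{small}
|C_K|\le\frac{\theta+\epsilon}{\epsilon}\sum_k|U_k|.
\end{equation}

Take graded pieces with respect to the chain $(C_j)$. For $j\in[K+1]$, no subspace containing $C_{j-1}$ has a larger value of $\Psi$ than $C_{j-1}$. Applying this to $(X\cap C_j)+C_{j-1}$ and using \eqref{gr2} gives
\begin{equation}\label{closed}
\sum_k|\gr_jX\cap\gr_jZ_k|\le(\theta+\epsilon)|\gr_jX|.
\end{equation}
By \eqref{gr1} and $\gr_jZ_k\subseteq\gr_jT_k$,
\[
|X\cap T_k|\le|\gr_kX|+\sum_{j\ne k}|\gr_jX\cap\gr_jZ_k|+\sum_{j\ne k}\big(|\gr_jT_k|-|\gr_jZ_k|\big).
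\]
In the last sum, the terms with $j>k$ vanish because $T_k+C_k=Z_k+C_k$. The terms with $j<k$ add up to $\Delta_{k,d_k}(C_{k-1})$. Summing over $k$ and using \eqref{closed}, we get
\[
\sum_k|X\cap T_k|\le(1+\theta+\epsilon)|X|+\sum_k\Delta_{k,d_k}(C_{k-1}).
\]
It remains to observe that
\[
\E\sum_k\Delta_{k,d_k}(C_{k-1})\overset{(a)}=\E\sum_k\E_i\Delta_{k,i}(C_{k-1})\overset{(b)}\le\E\sum_k\E_i\Delta_{k,i}(C_K)\overset{(c)}\le\frac{\theta(\theta+\epsilon)}{\gamma\epsilon}c_l,
\]
where $(a)$ holds because $d_k$ is independent of $C_{k-1}$, $(b)$ uses monotonicity, and $(c)$ follows from \eqref{stable} and \eqref{small}.
\end{IEEEproof}

\subsection{Combining the Layers}
Fix a layer index $h$ and let $G=G_{h-1}$. Correctness gives $T_{k,d_k}=Z_k+(X_d\cap T_{k,d_k})$. Hence
\[
|T_{k,d_k}+G|-|Z_k+G|\le|(X_d\cap T_{k,d_k})+G|-|G|\le\sum_{l\ge h}|X_d^l\cap T^l_{k,d_k}|.
\]
The spaces $V_i$ span $\mathcal V/(Z_k+G)$, so the expectation of the left side is at least
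\[
\frac{n_0-|Z_k+G|}{n_0}=\frac1{n_0}\sum_{l\ge h}\big(w_l-|Z_k^l|\big).
\]
By \eqref{stable}, $\sum_k|Z_k^l|\le\theta_lw_l$. Summing over $k$ and applying Lemma~\ref{le:layer} therefore gives
\begin{equation}\label{tail}
\sum_{l\ge h}\Big[(\theta_l+1+\epsilon)r_l+\frac{\theta_l(\theta_l+\epsilon)}{\gamma\epsilon}c_l-(K-\theta_l)\frac{w_l}{n_0}\Big]\ge0\qquad\text{for every }h.
\end{equation}

Let $\Theta=2\tau+1+\epsilon$. Put $\lambda_l=1/(\theta_l+1+\epsilon)$ if $\theta_l\le\Theta$, and $\lambda_l=0$ otherwise, with $\lambda_0=0$. This sequence is nondecreasing. Multiply \eqref{tail} by $\lambda_h-\lambda_{h-1}$ and sum over $h$ to obtain
\[
r\ge\sum_{l:\,\theta_l\le\Theta}\frac{w_l}{n_0}f(\theta_l)-\frac{K\Theta}{\gamma\epsilon},\qquad f(\theta)=\frac{K-\theta}{\theta+1+\epsilon}.
\]
The function $f$ is convex and decreasing. Its tangent at $\tau$ vanishes at
\[
\tau+\frac{(K-\tau)(\tau+1+\epsilon)}{K+1+\epsilon}\le\Theta,
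\]
so the tangent is negative beyond $\Theta$. We may thus replace $f$ by this tangent and extend the sum to all $l$. By \eqref{mean},
\begin{equation}\label{master}
r\ge\frac{K-\tau}{\tau+1+\epsilon}-\frac{K(2\tau+1+\epsilon)}{\gamma\epsilon}.
\end{equation}

\subsection{Completion of the Proof of Theorem~\ref{th:lin}}
Let $\eta=((t+1)/x)^{1/3}$. We claim that
\begin{equation}\label{eta}
r+1\ge(1-6\eta)\frac{K+1}{t+1}.
\end{equation}
We may assume $\eta<1/6$. Then $1/n_0\le2/x\le2\eta^3\le\eta/2$. Choose $\gamma=\eta x$ and $\epsilon=\eta(t+1)$. This gives $\tau\le t(1+\eta)(1+\eta/2)$, and hence $\tau+1+\epsilon\le(1+3\eta)(t+1)$. The first term of \eqref{master} is then at least $(1-3\eta)\frac{K+1}{t+1}-1$. The subtracted term is at most $2(1+3\eta)K/(\eta^2x)\le3\eta K/(t+1)$. This proves \eqref{eta}.

For \eqref{linlow} we may assume $x>10^4$. If $t\le x^{1/4}+1$, then $6\eta\le6\cdot3^{1/3}x^{-1/4}\le9x^{-1/4}$, and we are done. Otherwise keep only $K'=\lceil x^{1/4}/\mu\rceil\le K$ users. Then $t'=K'\mu$ lies in $[x^{1/4},x^{1/4}+1]$, so $r+1\ge(1-9x^{-1/4})\frac{K'+1}{t'+1}$. Now \eqref{linlow} follows from
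\[
\frac{K'+1}{t'+1}\ge\frac1\mu\cdot\frac{t'}{t'+1}\ge(1-x^{-1/4})\frac{K+1}{t+1}.
\]

For \eqref{linup}, the pairs \eqref{pairA} give $R^{\mathrm p}(M)/L+1\le1/\mu=K/t$, so $\kappa=1/t$ is valid. If $t$ is an integer, share memory between \eqref{pairB} with $i=t$ and $(0,\bar N)$. The second point needs weight at most $1/x$. Thus $R^{\mathrm p}(M)/L\le\frac{K-t}{t+1}+\frac Kx$, and $\kappa=(t+1)/x$ is valid as well. Finally, $\min\{1/t,(t+1)/x\}\le2x^{-1/2}$ for $t\ge1$. The asymptotic statement follows since $(K+1)/(K-t)\le2/(1-\mu)$. This proves Theorem~\ref{th:lin}.

\section{Conclusions}\label{sec:conc}
We have determined the demand-private memory-rate tradeoff with multiple demands within a factor of $2$ for all parameters, and within a smaller factor in large systems. Among linear schemes, neither coded placement nor privacy changes the MAN corner points to first order once $M/L$ is large. Two questions remain. The first is whether Theorem~\ref{th:lin} holds for nonlinear schemes. Its proof intersects subspaces, an operation that has no general analogue for random variables. The second is the exact linear limit when $t$ is bounded and not an integer.

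\appendices
\section{Proof of Theorem~\ref{th:con}}\label{app:con}
By Remark~\ref{rem:det}, the scheme is deterministic. We apply each inequality to all relabelings of the users and files, and write $\bar H$ and $\bar I$ for the averaged entropy and mutual information divided by $LF$. Let $\bar s=\lfloor\bar n\rfloor$. For $k\in[\bar s]$, put $\mathcal D_k=[(k-1)L+1:kL]$ and
\[
\alpha_k=\frac1k\bar H(Z_{[k]}\mid W_{[(k-1)L]}),\qquad\beta_k=\frac1k\bar I(Z_{[k]};W_{\mathcal D_k}\mid W_{[(k-1)L]}),\qquad p_k=\frac{\alpha_k}{n-k+1}.
\]
Let $p^{(k)}=\max\{\mu,p_1,\dots,p_k\}$. Let $\varphi$ be the piecewise linear function on $[0,\infty)$ that equals $T(T+1)$ at the integers. Then $\varphi(T)\ge\max\{2T,T(T+1)\}$.

\subsection{The Chain of Users}
The next lemma recasts the argument of~\cite{YMA19,LLKL}, keeping the remainder that is discarded there.

\begin{lemma}\label{le:users}
Let $M>0$, $s\in[0:\bar s]$, and $p\ge p^{(s)}$. Suppose that $p=\mu$, or that $p\le p_i$ for some $i\le\min\{s+1,\bar s\}$. Then $T=n-x/p$ lies in $[0,s]$. Moreover, every broadcast $X$ for which each user $k\in[s]$ requests $\mathcal D_k$ satisfies
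\begin{equation}\label{remainder}
0\le\bar H(X\mid Z_{[s]},W_{[sL]})\le r-s+\frac p2\big(s(s+1)-\varphi(T)\big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Han's inequality~\cite{Han}, applied to the files outside $[(k-1)L]$, gives $\beta_k\le p_k$. Applied to the caches, it gives
\[
\alpha_{k+1}\le\tfrac1k\bar H(Z_{[k]}\mid W_{[kL]})=\alpha_k-\beta_k.
\]
By correctness,
\[
\bar H(X\mid Z_{[k-1]},W_{[(k-1)L]})\ge\bar H(X\mid Z_{[k]},W_{[(k-1)L]})=1-k\beta_k+\bar H(X\mid Z_{[k]},W_{[kL]}).
\]
Summing over $k\in[s]$ bounds the entropy in \eqref{remainder} by $r-s+\sum_{k\le s}k\beta_k$.

The numbers $1-\beta_k/p$, $k\in[s]$, lie in $[0,1]$, and we claim that their sum is at least $T$. If $p=\mu$, then $T=0$. Otherwise, since $\alpha_1\le x$,
\[
\sum_{k<i}(p-\beta_k)\ge p(i-1)-x+\alpha_i\ge pn-x=pT.
\]
Thus $T\le s$. The sum $\sum_kk(1-\beta_k/p)$ is smallest when the mass sits on the first indices, so it is at least $\varphi(T)/2$. This gives \eqref{remainder}.
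\end{IEEEproof}

\subsection{The Chain of Messages}
Several messages were used against one cache in~\cite{MAN,WLG}, and families of demands with some requests held fixed appear in \cite[Theorem~4]{YMA19}. Here we use the remainder \eqref{remainder} to control such a family.

Let $J=\lceil n/j\rceil$. Partition $[N]$ into blocks $\mathcal B_1,\dots,\mathcal B_J$ of at most $jL$ files, with indices taken modulo $J$. Round $i\ge1$ consists of $j$ broadcasts, jointly denoted by $Y_i$. In every broadcast, each user $k\le s_0$ requests $\mathcal D_k$. For $k\in[J]$, the requests of user $s_0+k$ in round $i$ cover $\mathcal B_{k+i-1}$. All other requests are arbitrary.

Expand $\bar I(Z_{s_0+k};Y_1,W_{\mathcal B_k},Y_2,W_{\mathcal B_{k+1}},\dots)$ by the chain rule and keep the terms for the files. By correctness,
\[
x\ge\sum_{i=1}^J\bar H\big(W_{\mathcal B_{k+i-1}}\mid Y_{[i]},W_{\mathcal B_k},\dots,W_{\mathcal B_{k+i-2}}\big).
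\]
Sum over $k\in[J]$. For each $i$, keep the terms with $k+i-1\le J$ and condition them on all blocks of smaller index. This yields
\begin{equation}\label{budget}
Jx\ge\sum_{i\ge1}E_i,\qquad E_i=\bar H\big(\mathbf W\mid Y_{[i]},W_{\mathcal B_1},\dots,W_{\mathcal B_{i-1}}\big),
\end{equation}
where $E_i=0$ for $i>J$.

We bound $E_i$ from below by affine functions of $m=ij$. First,
\[
E_i\ge n-(i-1)j-ijr=n+j-(r+1)m.
\]
Second, user $s_0+1$ decodes $\mathcal B_1,\dots,\mathcal B_i$ from $Y_{[i]}$. For $s\le s_0$, we therefore have
\begin{align*}
E_i&\ge\bar H\big(\mathbf W\mid Y_{[i]},Z_{[s]},Z_{s_0+1},W_{[sL]}\big)\\
&\ge(n-s)-(s+1)\alpha_{s+1}-\bar H\big(Y_{[i]}\mid Z_{[s]},W_{[sL]}\big).
\end{align*}
Take $p=p^{(s+1)}$, so that $\alpha_{s+1}\le(n-s)p$, and apply Lemma~\ref{le:users} to each of the $m$ broadcasts. Then $E_i$ is at least the expression in braces in \eqref{ell}, for a value of $T$ that does not depend on $i$.

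Let $g(m)$ be the maximum of $0$ and all these affine functions. It is convex, it dominates the integrand of \eqref{integral}, and $g(0)=n+j$. By the trapezoid inequality and \eqref{budget},
\[
\int_0^\infty g(m)\,dm\le\frac j2g(0)+j\sum_{i\ge1}g(ij)\le\frac j2(n+j)+jJx.
\]
Since $jJ\le n+j$, Theorem~\ref{th:con} follows.

\section{Proof of Theorem~\ref{th:gap}}\label{app:gap}
We must show that $R^{\mathrm p}(M)\le2R^*(M)$. This is trivial for $M=N$. For $M=0$, it follows from $r\ge\bar s\ge\bar n/2$. Let $0<M<N$, and put
\[
Q=\frac{1-\mu}\mu,\qquad\zeta=\frac{\bar n}Q=\frac{\min\{x,t\}}{1-\mu},\qquad v=x\mu.
\]
Suppose that an achievable pair has $2R<R^{\mathrm p}(M)$. The segment from $(0,\bar N)$ to $(N,0)$, and the pair \eqref{pairA} with $z=1/(LQ)$, give respectively
\begin{equation}\label{hyp}
2r<\bar n(1-\mu)\le n-x,\qquad2r<Q(1-\ee^{-\zeta}).
\end{equation}
The first three subsections derive a contradiction from \eqref{hyp}.

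\subsection{Consequences of the Chain of Users}
Let $s$ be the largest element of $[\bar s]$ with $sp^{(s)}\le1$. It exists because $p^{(1)}=\mu$. Put $p=\max\{p^{(s)},1/(s+1)\}$ if $s<\bar s$, and $p=p^{(s)}$ otherwise. If $p>p^{(s)}$, then the maximality of $s$ gives $p_{s+1}>p$. So Lemma~\ref{le:users} applies, and
\[
2r\ge2s-ps(s+1)+p\varphi(T).
\]

Suppose that $(s+1)p<1$, which forces $s=\bar s$. If $s=K$, then $2r\ge K$. If $s=\lfloor n\rfloor$, then $n-x=n(1-p)+pT\le(s+1)(1-p)+pT$, and so
\[
2r-(n-x)\ge(s-1)\big(1-(s+1)p\big)+p\big(\varphi(T)-T\big)\ge0.
\]
Both cases contradict \eqref{hyp}. Hence $sp\le1\le(s+1)p$. Put $u=1/p\ge1$. The identity $2s-ps(s+1)=u-1+u(1-sp)((s+1)p-1)$ now gives
\begin{equation}\label{ubound}
2r\ge u-1+\varphi(T)/u.
\end{equation}
Since $n=ux+T$, we have $Q=u-1+T/x$. Thus \eqref{hyp} implies
\begin{equation}\label{excess}
Q\ee^{-\zeta}<T/x-\varphi(T)/u.
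\end{equation}

As $\varphi(T)\ge2T$, this forces $u>2x$, and hence $v\le x/u<1/2$. We also have $u>1+x$. This is clear for $x\ge1$. For $x<1$, \eqref{ubound} and $2r<n-x$ give $0\le(u-1)(1-x)<T(1-2/u)$, so $u>2$.

Next, $\zeta\le x+x/Q$ gives $Q\ee^{-\zeta}\ge\ee^{-x}(Q-x)$. With $\omega=(1-\ee^{-x})/x$, inequality \eqref{excess} yields
\[
0<\ee^{-x}(u-1-x)<\omega T-\varphi(T)/u.
\]
Therefore $\omega u>2$. Using $\varphi(T)\ge T(T+1)$ and maximizing over $T$, we bound the right side by
\[
\frac{(\omega u-1)^2}{4u}<\frac{\omega^2}4\Big(u-\frac3{2\omega}\Big)\le\frac{\omega^2}4(u-1-x),
\]
where the last step uses $1/\omega\ge\max\{x,1+x/2\}$. So $4\ee^{-x}<\omega^2$, that is, $\sinh(x/2)>x$. The ratio $\sinh(x/2)/x$ is increasing and $\sinh(2.175)<4.345$. We conclude that
\begin{equation}\label{region}
x>4.35,\qquad v<1/2,\qquad\mu=v/x<0.23v.
\end{equation}

\subsection{Choice of the Parameters}
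Since $1/u\ge\mu$, the right side of \eqref{excess} is at most $T/x-\mu T(T+1)\le(1-v)^2/(4x^2\mu)$. Hence
\begin{equation}\label{zeta}
\frac{\min\{x,t\}}{1-\mu}>\ln(4x^2)+\ln(1-\mu)-2\ln(1-v).
\end{equation}
We use $x/(1-\mu)=x+v/(1-\mu)$, $(1-\mu)\ln(1-\mu)\ge-\mu$, and $1/(1-\mu)\le1+0.26v$. They give
\[
x-\ln(4x^2)>2v+v^2+\frac23v^3-\frac{v+\mu}{1-\mu}\ge0.77v+0.68v^2+0.66v^3.
\]
At $v=0.2,\,0.3,\,0.4$, the right side exceeds $0.186,\,0.309,\,0.458$. The left side increases for $x>2$, and at $x=4.6,\,4.85,\,5.1$ it is below $0.162,\,0.306,\,0.456$. Thus $x$ exceeds the value $x_*$ listed in Table~\ref{tab} for the range containing $v$.

By \eqref{region}, $\ln(4x^2)\le x$, so $\mu\ln(4x^2)\le v$. Then \eqref{zeta} also gives
\[
t>\ln(4x^2)-v-\mu+2v(1-\mu)\ge\ln(4x^2).
\]
Choose
\begin{equation}\label{choice}
s_0=\lfloor1/\mu\rfloor,\qquad j=\Big\lceil\frac x{t-1}\Big\rceil,\qquad\varepsilon=\frac j{2x}.
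\end{equation}
Then $s_0+1\le n$ and $K-s_0\ge(t-1)/\mu\ge n/j$, so Theorem~\ref{th:con} applies. On $[4.35,9]$ we have $2(\ln(4x^2)-1)\ge x$, by concavity and the values at the endpoints. So $j\le2$ there. For $x>9$, we have $\varepsilon<\frac1{2x}+\frac1{2(t-1)}<\frac16$. In all cases,
\begin{equation}\label{eps}
\varepsilon\le1/x_*.
\end{equation}

\subsection{Evaluation of the Converse}
Write $m=2x\xi$, $a=1-1/x$, and $b=\xi-1/x$. For given $s$ and $T$, put $y_0=1-s\mu$, $y_1=y_0-\mu$, and $\vartheta=T/n$, so that $p=\mu/(1-\vartheta)$. By substitution, the expression in braces in \eqref{ell}, divided by $n$, equals
\begin{equation}\label{exact}
ay_1-by_0y_1-\xi\,\frac{\vartheta(C-v-x^2\vartheta)}{1-\vartheta}-\mu\xi(2r-Q),\qquad C=(1-y_1)\Big(\frac{a+y_0/x}{\xi}+1-y_0\Big).
\end{equation}
By \eqref{hyp}, $2r<Q$, so the last term can be dropped.

Let $\xi\in[0.7,3.2]$ and $c=a/(2b)$. By \eqref{region}, $\mu<0.12<c<1$. Take $s=\lfloor(1-c)/\mu\rfloor\le s_0$, so that $0<y_1\le c\le y_0$. From $(c-y_1)(y_0-c)\ge0$ we get
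\[
ay_1-by_0y_1\ge bc(c-\mu)=\frac{a^2}{4b}-\frac{a\mu}2.
\]
From $a\le2by_0$ we get $C\le(1-y_1)(1+y_0)=1+\mu-y_0y_1\le1+\mu$. In particular, $C-v\le1$, so the fraction in \eqref{exact} can be positive only if $\vartheta<x^{-2}$. It is therefore at most
\[
\delta=\frac{(1+\mu-v)^2}{4(x^2-1)}.
\]
Consequently, $\ell_s(2x\xi)/n\ge a^2/(4b)-a\mu/2-\xi\delta$.

For $\xi\in[0,0.7]$ we use instead
\[
\frac{n+j-(r+1)m}n\ge1+2\varepsilon\mu-(1+\mu)\xi.
\]
After division by $2xn$, the right side of \eqref{integral} is $(1+2\varepsilon\mu)(1+\varepsilon)/2$. Integrating the two lower bounds, we obtain
\begin{equation}\label{final}
0\ge\Lambda(x)-0.045-\frac\varepsilon2-(0.245+1.25a)\mu-4.875\,\delta+\varepsilon\mu(0.4-\varepsilon),
\end{equation}
where
\[
\Lambda(x)=\int_{0.7}^{3.2}\frac{a^2}{4b}\,d\xi=\frac{(x-1)^2}{4x^2}\ln\frac{3.2x-1}{0.7x-1}.
\]

The last term of \eqref{final} is nonnegative. Fix $v$ and let $x\ge4.35$ increase, with $\mu=v/x$. Then $a^2/b$ increases because $2\xi>1+1/x$, while $(0.245+1.25a)\mu$ and $\delta$ decrease. By \eqref{eps}, inequality \eqref{final} thus implies $D(x_*,v)\le0$, where
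\[
D(x,v)=\Lambda(x)-0.045-\frac1{2x}-\Big(1.495-\frac{1.25}x\Big)\frac vx-4.875\,\frac{(1-v+v/x)^2}{4(x^2-1)}.
\]

\begin{table}[h]
\centering
\caption{The four ranges of $v$, with right endpoints $v_*$ (values accurate to $10^{-4}$)}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
Range of $v$&$x_*$&$\Lambda(x_*)$&$D(x_*,v_*)$\\\hline
$(0,0.2]$&$4.35$&$0.2733$&$0.0092$\\
$(0.2,0.3]$&$4.60$&$0.2789$&$0.0100$\\
$(0.3,0.4]$&$4.85$&$0.2839$&$0.0086$\\
$(0.4,0.5]$&$5.10$&$0.2884$&$0.0054$\\\hline
\end{tabular}
\end{table}

The function $D(x_*,\cdot)$ is concave. At $0$ it is at least $D(4.35,0)>0.045$, and at $v_*$ it is positive by Table~\ref{tab}. So $D(x_*,v)>0$, a contradiction. This proves the factor $2$.

\subsection{The Asymptotic Factor}
Let $x,t\to\infty$ and $\mu\to0$. Since $R^{\mathrm p}(M)\le L/\mu$, it suffices to show that $\liminf\mu R^*(M)/L\ge(1+\ee^{-2})/2$. Suppose not. Then there is a fixed $\rho\in(0,\ee^{-2})$ such that $r=(1+\rho)/(2\mu)$ is achievable along a subsequence.

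Apply Theorem~\ref{th:con} with \eqref{choice}, for which $j=o(x)$, and put $m=2x\xi$. For $\xi\le1/2$,
\[
\frac{n+j-(r+1)m}n\to1-(1+\rho)\xi.
\]
For fixed $\xi>1/2$, take $s=\lfloor(1-1/(2\xi))/\mu\rfloor$ in the identity \eqref{exact}. Then $y_0$ and $y_1$ tend to $1/(2\xi)$. Since $C$ is bounded, the fraction in \eqref{exact} is at most $O(x^{-2})$, uniformly in $\vartheta$. Hence $\liminf\ell_s(m)/n\ge1/(4\xi)-\rho\xi$. Dividing \eqref{integral} by $2xn$ and applying Fatou's lemma gives
\[
\frac12\ge\int_0^{1/2}\big(1-(1+\rho)\xi\big)\,d\xi+\int_{1/2}^{1/(2\sqrt\rho)}\Big(\frac1{4\xi}-\rho\xi\Big)d\xi=\frac14+\frac18\ln\frac1\rho.
\]
This contradicts $\rho<\ee^{-2}$ and finishes the proof of Theorem~\ref{th:gap}.

\end{document}
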